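\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\DeclareMathOperator{\E}{E}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Pb}{\bar\Phi}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Calibrating Errors on Errors: Credibility vs Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Mishima and Oda matched D'Agostini's Bayesian and Cowan's frequentist models of errors on errors by setting both the shape $k$ and the rate $\lambda$ of the gamma prior to $1/(4\varepsilon^2)$, where $\varepsilon$ is the relative error on the error. We ask whether the resulting credible limits on an average are also confidence limits. For this rate and $\varepsilon<1/2$, we bound the probability that a limit with posterior tail probability $\alpha$ misses the true value. The bounds hold for any number of experiments and any true variances. The worst case is $\alpha^{\kappa+o(1)}$ as $\alpha\to0$, with $\kappa=(2\lambda-1)/(2k+1)$. The choice $k=\lambda$ therefore understates small tail probabilities by an unbounded factor, whereas for $k=\lambda-1$ the miss probability never exceeds $8\alpha/(1-4\varepsilon^2)^2$. At $\varepsilon=0.4$, a nominal $5\sigma$ can fall to $3.6\sigma$ under the first choice, and is always worth at least $4.5\sigma$ under the second.
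\end{abstract}

\section{Introduction}

An average of precision measurements depends on the quoted errors, and these are themselves estimates. When the inputs disagree, the Particle Data Group enlarges the error of the average by a scale factor~\cite{PDG}. Two probabilistic alternatives are available. D'Agostini~\cite{DAgostini} gives the ratio of quoted to true variance a gamma prior with shape $k$ and rate $\lambda$. Cowan~\cite{Cowan} regards each quoted variance as a gamma-distributed estimate with $\nu=1/(2\varepsilon^2)$ degrees of freedom.

Mishima and Oda~\cite{MO} observed that the two gamma distributions coincide when
\begin{equation}
k=\lambda=\frac\nu2 . \label{MO}
\end{equation}
This identifies the ingredients of the two models. It does not tell us how often a Bayesian limit misses the true value when the data come from Cowan's model.

Parts of the answer are known. For one experiment, Eq.~\eqref{MO} gives Student's exact interval. For a linear combination of separate means with fixed coefficients, Taraldsen~\cite{Taraldsen} recently proved that the corresponding Behrens--Fisher interval is conservative, as Robinson~\cite{Robinson} had found numerically. An average is different, because its weights depend on the data. It is the common-mean problem of Bartlett~\cite{Bartlett} and of Neyman and Scott~\cite{NS}, where large-sample theory favors replacing each sample size $n=\nu+1$ by $n-2$; see also Ref.~\cite{CoxReid}. For Cowan's likelihood ratio, corrections of order $\varepsilon^2$ are given in Refs.~\cite{CBC,CC}. Percival et al.~\cite{Percival} tune the prior on an estimated covariance matrix so that posterior and sampling variances agree. Exact common-mean intervals can be built from Student pivots~\cite{JK,SXS}, but they are not credible intervals. None of these results controls the tails of the Bayesian average in finite samples.

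In this Letter, we obtain such control. Let $\lambda=\nu/2>1$, and let $P(\alpha)$ be the supremum, over all numbers of experiments and all true variances, of the probability that a credible limit with tail probability $\alpha$ misses. We prove that
\begin{equation}
\lim_{\alpha\to0}\frac{\log P(\alpha)}{\log\alpha}=\frac{\nu-1}{2k+1}\quad(k>0),
\qquad
P(\alpha)\le8\Big(\frac{\nu}{\nu-2}\Big)^2\alpha\quad(k=\lambda-1). \label{summary}
\end{equation}
Credibility and coverage thus have the same tail exponent only for $k=\lambda-1$. This shift is Bartlett's $n\to n-2$, and we do not claim it as new. The new results are the finite-sample upper bounds and the sharp exponents that follow from them.

Section~\ref{sec:B} recalls the Bayesian average and derives two bounds valid for every data set. Section~\ref{sec:F} derives the sampling inequalities that we need in Cowan's model. Section~\ref{sec:C} combines them, and Sec.~\ref{sec:S} discusses what remains open.

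\section{D'Agostini's Bayesian average}\label{sec:B}

\subsection{Posterior tail probability}

Experiment $i=1,\dots,N$ reports a value $d_i$ and an error $s_i$. Given its true standard deviation $\sigma_i$, the value is normal. The ratios $\omega_i=s_i^2/\sigma_i^2$ have independent priors proportional to $\omega^{k-1}e^{-\lambda\omega}$, with $k>0$. A flat prior on the mean $\mu$ leads to the posterior~\cite{DAgostini}
\begin{equation}
f(\mu\mid\boldsymbol d,\boldsymbol s)\propto\prod_i\big[2\lambda s_i^2+(d_i-\mu)^2\big]^{-(k+1/2)} . \label{post}
\end{equation}
We keep the rate $\lambda=\nu/2$ of Eq.~\eqref{MO}, a choice justified in Sec.~\ref{sec:rate}, and let the shape vary. For $\nu>1$, define
\begin{equation}
m:=\nu-1,\qquad p:=\frac{2k+1}{\nu-1}.
\end{equation}
Then $k=\lambda-1$ means $p=1$, and $k=\lambda$ means $p=(\nu+1)/(\nu-1)$.\footnote{These two gamma priors are the posteriors of $\omega_i$ given $s_i$ alone under the measures $\df\sigma_i^2$ and $\df\sigma_i^2/\sigma_i^2$, respectively.}

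Place the origin at the true value, and put
\begin{equation}
R_i^2:=d_i^2+\nu s_i^2,\quad x_i:=\frac{d_i}{R_i},\quad \theta_i:=\frac\mu{R_i},\quad
\rho(\theta,x):=\sqrt{1-2\theta x+\theta^2}.
\end{equation}
We abbreviate $\rho_i=\rho(\theta_i,x_i)$. Since $|x_i|<1$, the posterior is proportional to the positive function
\begin{equation}
L(\mu)=e^{\ell(\mu)}:=M(\mu)^p,\qquad M(\mu):=\prod_i\rho_i^{-m}.
\end{equation}
The posterior probability below the true value is
\begin{equation}
F=\frac{A}{A+B(\infty)},\qquad A:=\int_{-\infty}^0L\,\df\mu',\qquad B(\mu):=\int_0^\mu L\,\df\mu'.
\end{equation}
The lower credible limit with tail probability $\alpha$ lies at or above the true value exactly when $F\le\alpha$. Upper limits are treated by reflection.

As $F$ does not depend on the unit of $\mu$, we choose the unit and the labels so that
\begin{equation}
\sum_i\frac{pm}{R_i^2}=1,\qquad R:=R_1=\min_iR_i . \label{units}
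\end{equation}
In particular, $R^2\ge pm=2k+1>1$.

\subsection{Mass below the true value}

Let $\varphi$ and $\Pb=1-\Phi$ be the standard normal density and upper tail. Write $\alpha=\Pb(z)$ with $z>0$, and let
\[
S:=\ell'(0)=pm\sum_i\frac{x_i}{R_i}.
\]
The inequality $\log\rho^2\le\rho^2-1$ gives $\ell(\mu)\ge S\mu-\mu^2/2$. If $S\le z$, then
$A\ge\int_0^\infty e^{-zu-u^2/2}\df u=\alpha/\varphi(z)$. Hence
\begin{equation}
F\le\alpha\quad\Longrightarrow\quad S>z\quad\text{or}\quad B(\infty)\ge\frac{1-\alpha}{\varphi(z)} . \label{split}
\end{equation}
The second alternative is the difficult one. The posterior can have many modes, at scales as different as the $R_i$.

\subsection{Mass above the true value}

For $\theta>0$, define
\begin{equation}
U(\theta,x):=\frac{(1+x)(\rho+\theta-1)}{\theta(1+\theta)}=\frac{2(1-x^2)}{(1+\theta)(\rho+1-\theta)}\ge0 . \label{U}
\end{equation}
The two forms agree because $\rho^2-(1-\theta)^2=2\theta(1-x)$. With $U_i=U(\theta_i,x_i)$ and $\mu>0$, set
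\begin{equation}
W(\mu):=1+\frac\mu R,\qquad
\gamma(\mu):=\sum_i\frac{U_i}{R_i}\frac{\partial\ell}{\partial x_i},\qquad
T(\mu):=W(\mu)L(\mu)+\int_0^\mu WL\gamma\,\df\mu'.
\end{equation}
Here $\partial\ell/\partial x_i=pm\theta_i/\rho_i^2>0$, so $\gamma\ge0$ and $T\ge L$.

The idea is to move each $x_i$ upward at speed $U_i/R_i$ as $\mu$ increases. Then $T$ is a lower bound on $W$ times the rate at which $B$ grows. We show here that this rate is large when $B$ is large. In Sec.~\ref{sec:tail}, this will make a large $B$ improbable.

\begin{lemma}\label{lem:T}
Let $D:=1+1/(2k)$. For all data, all $\mu>0$ and all $\zeta\ge1$,
\begin{equation}
T(\mu)\ge T_0\big(B(\mu)\big),\qquad T_0(y):=\zeta\Big[y-\sqrt{2\pi}\,D\,e^{\zeta^2/2-1}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{U} gives $x-\theta+\theta U=[(1+x)\rho-\rho^2]/(1+\theta)$. Put $\Lambda_i:=\log[(1+\theta_i)/\rho_i]\ge0$. Since $(1+\theta)^2-\rho^2=2\theta(1+x)$,
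\[
\mu(\ell'+\gamma)=pm\sum_i\frac{\theta_i(x_i-\theta_i+\theta_iU_i)}{\rho_i^2}
=pm\sum_i\Big[\sinh\Lambda_i-\frac{\theta_i}{1+\theta_i}\Big].
\]
Let $h(\theta):=\log(1+\theta)-\theta/(1+\theta)$. The ratio $h(\theta)/\theta^2=\int_0^1u(1+\theta u)^{-2}\df u$ is decreasing. Using $\sinh\Lambda\ge\Lambda$ and then Eq.~\eqref{units}, we get
\begin{equation}
\mu(\ell'+\gamma)\ge\ell+pm\sum_ih(\theta_i)\ge\ell+H,\qquad H:=R^2h(\mu/R). \label{sinh}
\end{equation}

Set $t:=\mu/W$ and $\xi:=\min(1,\zeta t)$. Since $0\le\xi\le1$ and $\xi(0)=0$,
\[
T\ge\xi WL+\int_0^\mu\xi WL\gamma\,\df\mu'
\ge\int_0^\mu L\Big[(\xi W)'+\frac\xi t(\ell+H)\Big]\df\mu'.
\]
We bound the integrand by means of $e^\ell(\ell+c)\ge-e^{-1-c}$, which holds for all real $\ell$ and $c$. Where $\zeta t<1$, the integrand is
\[
\zeta L+\zeta L(\ell+H)\ge\zeta L-\zeta e^{-1-H}.
\]
Where $\zeta t>1$, it is
\[
\zeta L+\frac Lt\big[\ell+H-(\zeta-1/R)t\big]\ge\zeta L-\zeta e^{-1-H+(\zeta-1/R)t}.
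\]
As $\zeta>1/R$, the second lower bound holds in both regions. Thus $T\ge\zeta(B-Q/e)$, where, with $a:=R^2-1$ and the substitution $u=1/W$,
\[
Q:=\int_0^\infty e^{(\zeta-1/R)t-H}\df\mu
=R\int_0^1u^{a-1}e^{(a+\zeta R)(1-u)}\df u
\le\frac{R\,\Gamma(a)\,e^{a+\zeta R}}{(a+\zeta R)^a}.
\]
The last expression times $e^{-\zeta^2/2}$ has logarithmic derivative $\zeta(1-\zeta R)/(a+\zeta R)$ in $\zeta$, so it is largest at $\zeta=1/R$. Stirling's bound $a\Gamma(a)=\Gamma(R^2)\le\sqrt{2\pi}R^{2R^2-1}e^{-R^2+1/(12R^2)}$ then gives
\[
Qe^{-\zeta^2/2}\le\Gamma(a)R^{1-2a}e^{R^2-1/(2R^2)}\le\sqrt{2\pi}\,\frac{R^2}{R^2-1}\le\sqrt{2\pi}\,D .\qedhere
\]
\end{proof}

\section{Cowan's frequentist model}\label{sec:F}

\subsection{Sampling distribution}

In Cowan's model, the true variances $v_i$ are fixed. The variables $d_i\sim\mathcal N(0,v_i)$ and $\nu s_i^2/v_i\sim\chi^2_\nu$ are all independent, and $\nu$ need not be an integer. By the beta--gamma decomposition, $R_i^2/v_i\sim\chi^2_{\nu+1}$ is independent of $x_i$, which has density
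\begin{equation}
q(x)\propto(1-x^2)^{(m-1)/2},\qquad \E[x^2]=\frac1{m+2}.
\end{equation}
Throughout this section we condition on the $R_i$. This removes the unknown variances.

The exponent $m$ is singled out by the identity
\begin{equation}
\E\big[\rho(\theta,x)^{-m}\big]=\min\big(1,|\theta|^{-m}\big). \label{newton}
\end{equation}
For $|\theta|<1$, it holds because $\rho^{-m}$ generates the Gegenbauer polynomials, which are orthogonal with respect to $q$.\footnote{For $|\theta|<1$, the density $\rho^{-m}q$ is that studied by McCullagh~\cite{McCullagh}. For $\nu=2$, Eq.~\eqref{newton} is Newton's shell theorem.} For $|\theta|>1$, use $\rho(\theta,x)=|\theta|\rho(1/\theta,x)$. Finally, $\rho^2\ge1-x^2$ and $(1-x^2)^{-m/2}q$ is integrable. Dominated convergence therefore covers $|\theta|=1$, and makes the expectations below continuous in $\mu$.

\subsection{Inequality for one experiment}

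\begin{lemma}\label{lem:one}
Let $\theta>0$ and $\theta\ne1$, and let $\psi\ge0$ be bounded and nonincreasing on $(-1,1)$. Then $\E[\psi\,\partial_\theta\rho^{-m}]\le0$. If also $m\ge1$ and $\psi$ is continuously differentiable, then
\begin{equation}
\E\big[\psi\,\partial_\theta\rho^{-m}\big]\le-\frac m{m+1}\E\big[|\psi'|\,U\rho^{-m}\big].
\end{equation}
\end{lemma}

\begin{proof}
Primes denote $x$-derivatives here. Define $G$ by $G(-1)=0$ and
\[
G'=-q\,\partial_\theta\rho^{-m}=m(\theta-x)\rho^{-m-2}q .
\]
Integration by parts gives $\E[\psi\,\partial_\theta\rho^{-m}]=-\psi(1^-)G(1)+\int G\,\df\psi$. It suffices to show that $G\ge0$ and that, for $m\ge1$,
\begin{equation}
U\rho^{-m}q\le\frac{m+1}m\,G . \label{flux}
\end{equation}
We use $|1-\theta x|\le\rho\le1+\theta$ and the identity
\[
\frac\theta{\rho^2}-\frac x{1-x^2}=\frac{(\theta-x)(1-\theta x)}{\rho^2(1-x^2)} .
\]

Suppose that $\theta<1$. Then $G(1)=0$ by Eq.~\eqref{newton}. The function $g:=(1-x^2)\rho^{-m-1}q\ge0$ also vanishes at both ends, and
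\[
g'=\frac{m+1}m\,\frac{1-\theta x}\rho\,G' .
\]
Integrating from $-1$ if $x\le\theta$, and from $1$ otherwise, gives $g\le\frac{m+1}mG$. Moreover, $U\le(1-x^2)/\rho$, because $(1+\theta)(\rho+1-\theta)-2\rho=(1-\theta)(1+\theta-\rho)\ge0$. Both claims follow.

Suppose that $\theta>1$. Then $G'>0$, so $G\ge0$. For $m\ge1$, the function $g:=U\rho^{-m}q$ vanishes at $-1$ and satisfies
\begin{equation}
\frac{g'}{\rho^{-m}q}=\rho\Big(\frac U\rho\Big)'+(m-1)\,\frac{\theta-x}{\rho^2}\,\frac{U(1-\theta x)}{1-x^2}. \label{gprime}
\end{equation}
The last fraction is at most one, since $2(1-\theta x)=\rho^2+1-\theta^2\le(1+\theta)(\rho+1-\theta)$. For the first term, write
\[
\frac U\rho=V\Big(1+\frac\rho{1+\theta}\Big),\qquad
V:=\frac{(1+\theta-\rho)(\rho+\theta-1)}{2\theta^2\rho}\ge0,\qquad V'=\frac{\theta-x}{\rho^3}.
\]
As $\rho'<0$, we have $(U/\rho)'\le2V'$. The right-hand side of Eq.~\eqref{gprime} is therefore at most $(m+1)(\theta-x)/\rho^2$. Thus $g'\le\frac{m+1}mG'$, which gives Eq.~\eqref{flux}.
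\end{proof}

\subsection{Tail of the integrated likelihood}\label{sec:tail}

We now apply Lemma~\ref{lem:one} to all experiments at once, with no loss in $N$. For $\nu>2$, put
\begin{equation}
\eta:=\frac{m+1}{m-1}=\frac\nu{\nu-2}=\frac1{1-4\varepsilon^2}.
\end{equation}

\begin{lemma}\label{lem:B}
If $\nu>2$, $p\ge1$ and $T_0(y)>0$, then $\Pr[B(\infty)\ge y]\le2\eta\,T_0(y)^{-1/p}$.
\end{lemma}

\begin{proof}
Take $y'<y$ with $T_0(y')>0$. Let $\chi$ be smooth and nonincreasing, equal to one on $[0,y']$ and to zero on $[y,\infty)$. With $\widetilde W:=\max(2,W)$, consider
\[
\Psi(\mu):=\widetilde W(\mu)\,\E\big[M(\mu)\,\chi(B(\mu))\big]\ge0,\qquad\Psi(0)=2 .
\]
This function is continuous. It can be differentiated under the expectation except at the points $\mu=R_i$.

The derivative of $\chi(B)$ contributes $-\widetilde W\E[M|\chi'(B)|L]$. The derivative of $M$ contributes one term for each experiment, containing $R_i^{-1}\partial_\theta\rho_i^{-m}$. The weight $\widetilde W$ varies only for $\theta_1>1$. There, $(\theta-x)(1+\theta)-\rho^2=(\theta-1)(1+x)\ge0$ implies
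\[
\partial_\theta\big[(1+\theta)\rho^{-m}\big]\le\frac{m-1}m\,(1+\theta)\,\partial_\theta\rho^{-m}.
\]
So the derivative of $\widetilde W$ can be absorbed by multiplying the term $i=1$ by $(m-1)/m$.

Since $\chi(B)$ is nonincreasing in every $x_i$, Lemma~\ref{lem:one} applies to the $i$th term with the other $x_j$ held fixed. Using $\widetilde W\ge W$, we obtain
\begin{equation}
-\Psi'\ge\frac1\eta\,\E\Big[M\,|\chi'(B)|\;W\Big(L+\sum_i\frac{U_i}{R_i}\frac{\partial B}{\partial x_i}\Big)\Big]. \label{dPsi}
\end{equation}

The product $WU_i$ is nondecreasing in $\mu$. Indeed, $W/(1+\theta_i)$ is nondecreasing because $R\le R_i$. So is $(1+\theta)U=(1+x)[1+(\rho-1)/\theta]$, because $\rho$ is convex in $\theta$ and equals one at $\theta=0$. Moving $WU_i$ inside $\partial B/\partial x_i=\int_0^\mu L\,(\partial\ell/\partial x_i)\,\df\mu'$ can thus only decrease Eq.~\eqref{dPsi}. This gives $-\Psi'\ge\eta^{-1}\E[M|\chi'(B)|T]$, and hence
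\[
\int_0^\infty\E\big[M|\chi'(B)|\,T\big]\df\mu\le2\eta .
\]

Wherever $\chi'(B)\neq0$, Lemma~\ref{lem:T} gives $T\ge T_0(y')$. Together with $T\ge L=M^p$, this yields $L\le MT^{1-1/p}\le MT\,T_0(y')^{-1/p}$. Therefore
\[
\Pr[B(\infty)\ge y]\le\E\big[1-\chi(B(\infty))\big]=\int_0^\infty\E\big[L|\chi'(B)|\big]\df\mu\le2\eta\,T_0(y')^{-1/p}.
\]
Now let $y'\uparrow y$.
\end{proof}

\subsection{Score, maximum and fractional moments}

\begin{lemma}\label{lem:aux}
\emph{(a)} If $m\ge1$, then $\Pr[S>z]\le\Pb(z/\sqrt p)$ for $z\ge0$.

\noindent\emph{(b)} For $u\ge1$, $\Pr[\sup_{\mu>0}M>u]\le1/u$, and likewise for $\mu<0$.

\noindent\emph{(c)} For $0<\beta<1$, there is $c=c(m,\beta)>0$ such that, for all $\mu$ and all $0<a\le R^2$,
\[
\E\big[M(\mu)^\beta\big]\le(1+c\mu^2/a)^{-\beta a/(2p)}.
\]
\end{lemma}

\begin{proof}
(a) The variable $\sqrt m\arcsin x_i$ has density proportional to $\cos^m(u/\sqrt m)$ on $|u|<\pi\sqrt m/2$. The ratio of this density to $\varphi(u)$ decreases with $|u|$. Hence $\sqrt m|x_i|$ is stochastically smaller than $|Z|$, where $Z$ is standard normal. Birnbaum's theorem~\cite{Birnbaum} states that this ordering of absolute values is preserved by sums of independent variables with symmetric unimodal densities. By Eq.~\eqref{units}, $|S|$ is then stochastically smaller than $\sqrt p\,|Z|$, and $S$ is symmetric.

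(b) We use the stopping argument for demimartingales~\cite{NW}. On a finite grid $0=\mu_0<\mu_1<\cdots$, let $\psi_j$ be the indicator that $M(\mu_0),\dots,M(\mu_{j-1})\le u$. It is nonincreasing in every $x_i$, so $\E[\psi_jM(\mu)]$ is nonincreasing in $\mu>0$ by Lemma~\ref{lem:one}. The value of $M$ stopped on first exceeding $u$ is $1+\sum_j\psi_j[M(\mu_j)-M(\mu_{j-1})]$, whose mean is thus at most one. Apply Markov's inequality and refine the grid.

(c) By Eq.~\eqref{newton} and the strict Jensen inequality, $K(\theta):=\E[\rho^{-\beta m}]<1$ for $\theta\ne0$. The function $K$ is even and continuous. It equals $1-\beta(1-\beta)m^2\theta^2/(2m+4)+O(|\theta|^3)$ near zero, and is asymptotic to $|\theta|^{-\beta m}$ at infinity. Hence $K\le(1+c\theta^2)^{-\beta m/2}$ for some $c>0$. By concavity, $\log(1+c\theta_i^2)\ge(R^2/R_i^2)\log(1+c\mu^2/R^2)$. Summing with Eq.~\eqref{units} proves the claim for $a=R^2$. The bound only weakens as $a$ decreases.
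\end{proof}

\section{Comparison between credibility and coverage}\label{sec:C}

\subsection{Worst-case miss probability}

We can now evaluate the Bayesian limit under Cowan's sampling. For $0<\alpha=\Pb(z)<1/2$, define
\[
P(\alpha):=\sup_{N\ge1}\ \sup_{v_1,\dots,v_N>0}\Pr[F\le\alpha].
\]
A central credible interval of content $1-2\alpha$ has coverage at least $1-2P(\alpha)$.

\begin{theorem}
Let $\nu>1$, $\lambda=\nu/2$, $k>0$ and $p=(2k+1)/(\nu-1)$.
\begin{enumerate}
\item[\rm(i)] For equal true variances, $\Pr[F\le\alpha]\to\Pb(z/\sqrt p)$ as $N\to\infty$. Hence $P(\alpha)\ge\Pb(z/\sqrt p)$.
\item[\rm(ii)] If $\nu>2$ and $p\ge1$, then
\begin{equation}
P(\alpha)\le8\eta^2\,\alpha^{1/p}. \label{main}
\end{equation}
Moreover, for every $\zeta\ge1$ such that $\Delta:=1-\alpha-D\,e^{-1-(z^2-\zeta^2)/2}>0$,
\begin{equation}
P(\alpha)\le\Pb\Big(\frac z{\sqrt p}\Big)+2\eta\Big[\frac{\varphi(z)}{\zeta\Delta}\Big]^{1/p}. \label{fine}
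\end{equation}
\item[\rm(iii)] If $p<1$, then $P(\alpha)=O(\alpha^r)$ as $\alpha\to0$, for every $r<1/p$.
\end{enumerate}
\end{theorem}

Since $\Pb(z/\sqrt p)=\alpha^{1/p+o(1)}$, the theorem implies Eq.~\eqref{summary}. For $\nu>2$, there are therefore three regimes as $\alpha\to0$. The ratio $P(\alpha)/\alpha$ diverges for $k>\lambda-1$, stays between $1$ and $8\eta^2$ for $k=\lambda-1$, and tends to zero for $k<\lambda-1$. Part (i) is the posterior form of the classical large-$N$ calculation~\cite{NS}. We prove it for completeness.

\begin{proof}[Proof of \textup{(i)}]
In the original units, the $R_i^{-2}$ are independent and identically distributed with finite mean. Almost surely, their sum grows like $N$ and their maximum is $o(N)$. In the units~\eqref{units}, this says that $R\to\infty$. Condition on such a sequence.

For $|\mu|\le\mu_*$, uniformly in the $x_i$,
\begin{equation}
\ell(\mu)=S\mu-\frac{J\mu^2}2+O\Big(\frac{\mu_*^3}R\Big),\qquad J:=pm\sum_i\frac{1-2x_i^2}{R_i^2}. \label{local}
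\end{equation}
The weights $pm/R_i^2$ sum to one, and their maximum tends to zero. Thus $J\to I:=m/(m+2)$ in probability, and $S\to\mathcal N(0,pI)$ in distribution by Lindeberg's theorem.

For $0<\beta<\min(1,p)$, we have
\[
\int_{|\mu|>\mu_*}L\,\df\mu\le(\sup M)^{p-\beta}\int_{|\mu|>\mu_*}M^\beta\,\df\mu .
\]
The supremum is bounded in probability by Lemma~\ref{lem:aux}(b). For large $N$, Lemma~\ref{lem:aux}(c) with $a=2p/\beta$ bounds the mean of the last integral by $O(1/\mu_*)$, uniformly in $N$. Letting $N\to\infty$ and then $\mu_*\to\infty$ gives $F-\Pb(S/\sqrt I)\to0$ in probability. So the conditional probability of $F\le\alpha$ tends to $\Pb(z/\sqrt p)$, and we may average over the $R_i$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For $y=(1-\alpha)/\varphi(z)$, we have $T_0(y)=\zeta\Delta/\varphi(z)$. Equation~\eqref{fine} then follows from Eq.~\eqref{split} and Lemmas~\ref{lem:B} and~\ref{lem:aux}(a), after averaging over the $R_i$.

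In proving Eq.~\eqref{main}, we may assume that $\alpha<1/(8\eta^2)$, since otherwise the bound is at least one. Define $z_0>1.15$ by $\Pb(z_0)=1/8$. The standard inequality $\varphi(z)/\Pb(z)\le z+1/z$ shows that $\Pb(z)e^{z^2}$ is nondecreasing for $z\ge1$. Hence $\alpha\ge e^{z_0^2-z^2}/8$, and we may choose
\[
\zeta^2:=z^2-2\log\eta>z_0^2 .
\]
Then $z^2/\zeta^2\le1+2\log\eta\le\eta^2$. Also $D\le\eta$, so $\Delta\ge7/8-1/e>0.507$. It follows that
\[
\frac{\varphi(z)}{\zeta\Delta}\le\frac{\eta\,(1+z_0^{-2})}{0.507}\,\alpha\le3.5\,\eta\,\alpha .
\]
The second term of Eq.~\eqref{fine} is thus at most $7\eta^2\alpha^{1/p}$.

For the first term, note that $z\Pb(z)/\varphi(z)=\int_0^\infty e^{-u-u^2/(2z^2)}\df u$ increases with $z$. So $-\log\Pb(z)$ is a nonnegative concave function of $z^2$, which gives $\Pb(z/\sqrt p)\le\alpha^{1/p}$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Here $m>pm>1$. Take $1<r<1/p$. Minkowski's inequality and Lemma~\ref{lem:aux}(c), with $\beta=pr$ and $a=pm$, give
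\[
\big(\E[B(\infty)^r]\big)^{1/r}\le\int_0^\infty\Big(1+\frac{c\mu^2}{pm}\Big)^{-pm/2}\df\mu=:C<\infty ,
\]
where $C$ does not depend on $N$ or the $R_i$. By Eq.~\eqref{split} and Markov's inequality,
\[
P(\alpha)\le\Pb(z/\sqrt p)+\big[2C\varphi(z)\big]^r=\alpha^{r+o(1)}.
\]
As $r$ can be arbitrarily close to $1/p$, the claim follows.
\end{proof}

\subsection{Size of the effect}

Consider a nominal $5\sigma$ limit, with $\alpha\simeq2.9\times10^{-7}$. For $k=\lambda$ and many equally precise experiments, part (i) gives an actual significance of $5\sqrt{(1-2\varepsilon^2)/(1+2\varepsilon^2)}$ standard deviations. This is $4.6$, $4.2$ and $3.6$ for $\varepsilon=0.2$, $0.3$ and $0.4$. It is $2.9$ for the choice $k=\lambda=1$ discussed in Ref.~\cite{MO}.

For $k=\lambda-1$ and any $\varepsilon\le0.4$, we have $\eta<2.78$ and $D<1.89$. Taking $\zeta=4.5$ in Eq.~\eqref{fine} gives $\Delta>0.935$ and $P(\alpha)<8\alpha$. The actual significance then exceeds $4.5\sigma$ for every $N$ and all true variances.

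The same exponent governs Cowan's profile likelihood ratio, which at the true value is $t_\mu=2\frac{\nu+1}{\nu-1}\log\sup M$. For $\nu>1$, Lemma~\ref{lem:aux}(b) gives
\begin{equation}
\Pr[t_\mu>z^2]\le2\exp\Big(-\frac{1-2\varepsilon^2}{1+2\varepsilon^2}\,\frac{z^2}2\Big).
\end{equation}
Equation~\eqref{local} shows that the coefficient of $z^2$ cannot be improved uniformly in $N$.

\subsection{Choice of the prior}\label{sec:rate}

It remains to explain why we fixed the gamma form and the rate. The argument is the familiar one for optimal estimating functions~\cite{Godambe}. Let $\nu>2$, and give $\omega$ an arbitrary prior $\pi$. One experiment then contributes the likelihood $g\big((d-\mu)/s\big)$, with $g(\tau)=\int\sqrt\omega\,e^{-\omega\tau^2/2}\pi(\df\omega)$.

Let $u$ be the score at the true value. We assume that it is continuously differentiable in $d$, and that $\mathcal I:=\E[u^2]$ and $\mathcal J:=\E[\partial u/\partial d]$ exist and are finite. These are the variance of the score and the mean curvature of the log-likelihood. The usual large-sample condition that the posterior not overstate its precision is $\mathcal I\le\mathcal J$.

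By homogeneity, $u=b(x)/\sqrt{d^2+\nu s^2}$ for some function $b$. Gaussian integration by parts and the independence noted in Sec.~\ref{sec:F} give
\[
\mathcal J=\frac{\E[x\,b(x)]}v>0,\qquad\mathcal I=\frac{\E[b(x)^2]}{(\nu-1)v}.
\]
By the Cauchy--Schwarz inequality, $\mathcal J^2\le\mathcal I\,(\nu-1)/[(\nu+1)v]$. Therefore
\begin{equation}
\mathcal I\le\mathcal J\quad\Longrightarrow\quad\mathcal J\le\frac{\nu-1}{\nu+1}\,\frac1v .
\end{equation}
Equality requires $b\propto x$ and $\mathcal I=\mathcal J$, that is, $b=(\nu-1)x$ and $g\propto(\nu+\tau^2)^{-(\nu-1)/2}$. By uniqueness of the Laplace transform, $\pi$ is then the gamma prior with
\begin{equation}
\lambda=\frac1{4\varepsilon^2},\qquad k=\frac1{4\varepsilon^2}-1 . \label{new}
\end{equation}
Among these priors, it is the unique one of greatest mean curvature subject to $\mathcal I\le\mathcal J$.

\section{Summary and discussion}\label{sec:S}

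We have extended the comparison of Ref.~\cite{MO} from the distributions of auxiliary variables to the error rates of the limits that an analysis reports. The identification $k=\lambda$ is exact for one experiment. For averages with $\varepsilon<1/2$, its worst-case miss probability is $\alpha^{(1-2\varepsilon^2)/(1+2\varepsilon^2)+o(1)}$. The prior~\eqref{new} restores the exponent one, with an explicit constant, and its limits are asymptotically exact for many equally precise experiments. Its credible limit at tail probability $\alpha/(8\eta^2)$ is always a valid confidence limit at level $1-\alpha$.

The upper bounds were proved conditionally on the $R_i$, so they also hold when the true variances are random. The proof of part (ii) allows different $\varepsilon_i$ as well. One takes $\lambda_i=\nu_i/2$ and $2k_i+1=p(\nu_i-1)$, replaces $m$ by $\nu_i-1$ in the $i$th factor, and evaluates $\eta$ and $D$ at the smallest $\nu_i$.

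Three limitations remain. First, we have not shown that $P(\alpha)=\alpha$ for the prior~\eqref{new}. Our constant is useful at high significance, but gives no information on $68\%$ intervals. Second, this prior is proper only for $\varepsilon<1/2$. Third, as in Ref.~\cite{MO}, each experiment carries a single uncertain error. Combinations with a separate, known statistical error or with shared systematic parameters~\cite{CC} lack the spherical symmetry behind Eq.~\eqref{newton}. It would be useful to know whether the shift $k=\lambda-1$ gives a uniform guarantee there too.

\end{document}
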